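\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\let\bs\boldsymbol
\newcommand{\K}{\mathbb K}
\newcommand{\HH}{\mathbb H}
\newcommand{\V}{\mathbb V}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\bD}{\mathbf D}
\newcommand{\bM}{\mathbf M}
\newcommand{\bN}{\mathbf N}
\newcommand{\bS}{\mathbf S}
\newcommand{\eps}{\varepsilon}
\newcommand{\bu}{\bs u}
\newcommand{\bv}{\bs v}
\newcommand{\bw}{\bs w}
\newcommand{\by}{\bs y}
\newcommand{\bz}{\bs z}
\newcommand{\be}{\bs e}
\newcommand{\bp}{\bs p}
\newcommand{\bg}{\bs g}
\newcommand{\bff}{\bs f}
\newcommand{\bU}{\bs U}
\newcommand{\bV}{\bs V}
\newcommand{\bW}{\bs W}
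\newcommand{\bZ}{\bs Z}
\newcommand{\st}{\mathsf t}
\newcommand{\su}{\mathsf u}

\begin{document}

\title[Thick flows with rough thresholds]{Well-posedness of viscous and inviscid thick flows with rough thresholds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the evolution variational inequality for incompressible fluids whose deformation rate is bounded by a threshold $\psi(x,t)$, with $\psi$ bounded and bounded away from zero. We prove well-posedness for every viscosity $\nu\ge0$, with estimates that are uniform as $\nu\to0$. No regularity in time is required of the threshold, provided its range is relatively compact in $L^\infty(\Omega)$. The H\"older exponent $1/2$ in the dependence on $\psi$ and the rate $o(\sqrt\nu)$ in the inviscid limit are shown to be optimal. Weak solutions exist for every measurable threshold, but uniqueness may fail even if $\psi$ is continuous in time with values in every $L^p(\Omega)$, $p<\infty$. We also solve the quasi-variational problem for $\nu\ge0$. When the threshold depends pointwise on the velocity, continuous solutions need not exist, and we construct solutions in a reparametrised time.
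\end{abstract}

\maketitle

\section{Introduction}

Some suspensions thicken so abruptly under shear that their rate of deformation never exceeds a critical value. The idealised model, named thick fluid by Rodrigues \cite{R14}, imposes on the symmetric gradient $\bD\bu$ of the velocity the constraint $|\bD\bu|\le\psi$. It belongs to the family of problems with constraints on the derivatives surveyed in \cite{RS19}. The stationary Stokes problem was studied in \cite{DS}, the Navier-Stokes problem in \cite{R14} and a non-Newtonian version in \cite{MR}, while the theory of \cite{MRS} covers flows without convection. Viscous flows with a continuous bound on the full gradient were constructed in \cite{GKN}. The most complete results we know are due to Rodrigues and Santos \cite{RS26}. For $\psi\in C([0,T];L^\infty(\Omega))$, bounded away from zero, they find weak solutions for every viscosity $\nu\ge0$. They obtain uniqueness, continuous dependence and the solvability of the quasi-variational problem only for $\nu>0$, with constants that grow like $e^{C/\nu}$. In this work we remove the restriction on the viscosity and the continuity in time of the threshold, and we show that the resulting estimates are sharp.

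Let $\Omega\subset\R^d$, $d\ge2$, be a bounded Lipschitz domain and $Q_T=\Omega\times(0,T)$. Formally, the velocity $\bu$, the pressure $\pi$ and a multiplier $\lambda$ satisfy
\begin{equation*}
\begin{cases}
\partial_t\bu-\nabla\cdot\big((\nu+\lambda)\bD\bu-\bu\otimes\bu\big)+\nabla\pi=\bff,\qquad\nabla\cdot\bu=0,\\
|\bD\bu|\le\psi,\qquad\lambda\ge0,\qquad\lambda\,(\psi-|\bD\bu|)=0,
\end{cases}
\end{equation*}
with $\bu=0$ on $\partial\Omega$ and $\bu(0)=\bu^0$.

We mostly keep the notation of \cite{RS26}. Thus $\V_p$ is the space of solenoidal fields in $\bs W^{1,p}_0(\Omega)$, $\mathscr V_p=L^p(0,T;\V_p)$ and $\mathscr W_2=\{\bv\in\mathscr V_2:\partial_t\bv\in\mathscr V_2'\}$. We write $\HH$ for the closure of $\V_2$ in $\bs L^2(\Omega)$, $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and the product of $L^2(\Omega)$, and $\langle\cdot,\cdot\rangle$ for the duality between $\V_2'$ and $\V_2$. For $\varphi\in L^\infty(\Omega)$ and $\psi\in L^\infty(Q_T)$ we set
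\begin{gather*}
\K_\varphi=\{\bv\in\V_2:|\bD\bv|\le\varphi\text{ a.e. in }\Omega\},\qquad
\mathscr K_\psi=\{\bv\in\mathscr V_2:|\bD\bv|\le\psi\text{ a.e. in }Q_T\},\\
\langle\A_\nu\bu,\bv\rangle=\nu(\bD\bu,\bD\bv)-\int_\Omega(\bu\otimes\bu):\nabla\bv .
\end{gather*}
A \emph{weak solution} is a function $\bu\in\mathscr K_\psi$ such that
\begin{equation}\label{weak}
\int_0^T\langle\partial_t\bv+\A_\nu\bu-\bff,\bv-\bu\rangle\ge-\tfrac12\|\bv(0)-\bu^0\|^2\qquad\forall\,\bv\in\mathscr K_\psi\cap\mathscr W_2 .
\end{equation}
The weak solutions of \cite{RS26} are those that also belong to $C([0,T];\HH)$. The problem is quasi-variational when $\psi=\Psi[\bu]$ depends on the solution.

In Section 2 we prove a continuous dependence estimate which is uniform down to $\nu=0$. The convective term is handled by the classical fact that only the symmetric gradient enters the energy estimate for a difference of two flows (see \cite[Section 4.4]{Lions}). A related well-posedness result, for periodic Euler flows in which a dissipation is activated above a critical shear rate, is due to Bul\'i\v cek and M\'alek \cite{BM}. The real difficulty is the lack of regularity in time, since a rough threshold forces the velocity to jump. We therefore combine integral inequalities in the manner of B\'enilan \cite{Benilan} with the jump rule of Moreau's sweeping process \cite{Moreau}. Sweeping processes with unbounded variation are known to be well posed when the moving sets have interior points \cite{MM,KMR}, but our convex sets are compact in $\HH$. The substitute for an interior point is the functional $\|\bu_1-\bu_2\|^2+\eps\|\bu_1+\bu_2\|^2$.

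Section 3 contains the main result, Theorem \ref{main}. The problem is well posed for all $\nu\ge0$ and all thresholds with relatively compact range in $L^\infty(\Omega)$. These include the thresholds of \cite{RS26}, and also those that are equicontinuous in $x$ and merely measurable in $t$. In particular, the inviscid weak and strong solutions of \cite{RS26} are unique. We also show that the inviscid limit holds at the rate $o(\sqrt\nu)$, with strong convergence of the gradients, and that weak solutions exist for every measurable threshold with positive lower and upper bounds.

One would like uniqueness for all these measurable thresholds as well. In Section 4 we show that this is false for \eqref{weak}, even for continuous solutions and $\nu>0$. We also prove that neither the exponent $1/2$ in the dependence on $\psi$ nor the rate $o(\sqrt\nu)$ can be improved. We do not know whether some notion of solution finer than \eqref{weak} restores uniqueness for every such threshold.

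Finally, in Section 5 we solve the quasi-variational inequality for all $\nu\ge0$, with no compactness assumption on $\Psi$. We then consider local thresholds $G(x,t,\bu(x,t))$, which are not covered by \cite{MRS,RS26} and for which existence is known in the scalar case \cite{RS12}. For thick flows, solutions continuous in time may fail to exist, but a solution always exists if time is allowed to pause at countably many instants. The construction uses the implicit scheme of Kunze and Monteiro Marques \cite{KM} and the reparametrisation idea of Efendiev and Mielke \cite{EM}.

\section{Uniqueness and continuous dependence for $\nu\ge0$}

Throughout, we assume
\begin{gather}
0<\psi_*\le\psi(x,t)\le\psi^*\quad\text{a.e. in }Q_T,\label{bounds}\\
\nu\ge0,\qquad\bff\in L^1(0,T;\bs L^2(\Omega)),\qquad\bu^0\in\HH.\label{data}
\end{gather}
We call $\psi$ \emph{simple} if $\psi=\sum_{j=1}^N1_{E_j}(t)\varphi_j(x)$, where the $E_j$ form a measurable partition of $(0,T)$ and $\varphi_j\in L^\infty(\Omega)$. We denote by $\mathscr T$ the closure of the simple functions in $L^\infty(Q_T)$. Equivalently, $\psi\in\mathscr T$ if the functions $\psi(t)$, for $t$ outside a null set, form a relatively compact subset of $L^\infty(\Omega)$. Thus $\mathscr T$ contains $C([0,T];L^\infty(\Omega))$ and, by Ascoli's theorem, $L^\infty(0,T;C^{0,\alpha}(\overline\Omega))$.

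By the inequalities of Korn and Sobolev, $\K_{\psi^*}$ is bounded in $\V_p$ for all $p<\infty$ and compact in $\bs C(\overline\Omega)$. On this set, convergence in $\HH$, uniform convergence and weak convergence in $\V_2$ coincide. For $\bu,\bv\in\K_{\psi^*}$ we have
\begin{equation}\label{lsc}
\langle\A_\nu\bu,\bu-\bv\rangle=\nu\|\bD\bu\|^2-\nu(\bD\bu,\bD\bv)+\int_\Omega(\bu\otimes\bu):\bD\bv .
\end{equation}
This expression is lower semicontinuous when $\bu$ converges in $\HH$ and $\bv$ in $\V_2$. Moreover,
\begin{equation}\label{a}
|\langle\bff(t)-\A_\nu\bu,\bu-\bv\rangle|\le a(t):=C\big(1+\nu+\|\bff(t)\|\big).
\end{equation}
If $\bu_1,\bu_2\in\K_{\psi^*}$ and $\bw=\bu_1-\bu_2$, then $\A_0\bu_1-\A_0\bu_2=(\bu_1\cdot\nabla)\bw+(\bw\cdot\nabla)\bu_2$, so that
\begin{equation}\label{mono}
\langle\A_\nu\bu_1-\A_\nu\bu_2,\bw\rangle=\nu\|\bD\bw\|^2+\int_\Omega(\bw\otimes\bw):\bD\bu_2\ge\nu\|\bD\bw\|^2-\psi^*\|\bw\|^2 .
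\end{equation}

For an interval $I$, let $\K_I$ be the set of those $\bv$ that belong to $\K_{\psi(\tau)}$ for a.e. $\tau\in I$.

\begin{definition}\label{def}
Let $\bu:[0,T]\to\HH$ be right-continuous with left limits, with $\bu(T)=\bu(T^-)$, and put $\bu(0^-)=\bu^0$. We call $\bu$ an \emph{integral solution} if $\bu\in\mathscr K_\psi$ and, for all $0\le s<t\le T$ and $\bv\in\K_{(s,t)}$,
\begin{gather}
\tfrac12\|\bu(t^-)-\bv\|^2\le\tfrac12\|\bu(s)-\bv\|^2+\int_s^t\langle\bff-\A_\nu\bu,\bu-\bv\rangle,\label{I1}\\
\big(\bu(s^-)-\bu(s),\bv-\bu(s)\big)\le0.\label{I2}
\end{gather}
\end{definition}

If $\bv\in\K_{(s,t')}$ for some $t'>t$, we may replace $\bu(t^-)$ by $\bu(t)$ in \eqref{I1}. A strong solution is a function $\bu\in H^1(0,T;\HH)\cap\mathscr K_\psi$ with $\bu(0)=\bu^0$ and $\langle\partial_t\bu+\A_\nu\bu-\bff,\bv-\bu\rangle\ge0$ for all $\bv\in\K_{\psi(t)}$ and a.e. $t$. It is clearly an integral solution.

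For a simple $\psi$, let $J^+(s)$ be the set of indices $j$ such that $|E_j\cap(s,s+h)|>0$ for all $h>0$, and define $J^-(s)$ in the same way with $(s-h,s)$.

\begin{lemma}\label{adm}
Let $\psi\in\mathscr T$ and let $\bu\in\mathscr K_\psi$ have a right limit $\bu(s^+)$ in $\HH$. For each $\eta>0$ there is $h>0$ such that $|\bD\bu(s^+)|\le\psi(\tau)+\eta$ for a.e. $\tau\in(s,s+h)$. If $\psi$ is simple, we may take $\eta=0$. The same holds for left limits.
\end{lemma}

\begin{proof}
Choose a simple function $\sum1_{E_j}\varphi_j$ at distance at most $\eta/2$ from $\psi$. For $j\in J^+(s)$ there are $\tau_n\downarrow s$ with $|\bD\bu(\tau_n)|\le\varphi_j+\eta/2$, so $\bu(s^+)$ satisfies the same bound. For small $h$, almost every $\tau\in(s,s+h)$ lies in some $E_j$ with $j\in J^+(s)$, and then $\varphi_j\le\psi(\tau)+\eta/2$.
\end{proof}

In particular, if $0<\rho<1$, then $\rho\bu(s^+)\in\K_{(s,s+h)}$ for small $h$. Hence \eqref{I2} says that $\bu(s)$ is the projection of $\bu(s^-)$ onto the closure of $\bigcup_{h>0}\K_{(s,s+h)}$.

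\begin{lemma}\label{dini}
Let $\Phi:[0,T]\to\R$ have left limits, with $\Phi(t)\le\Phi(t^-)$. Let $\bg\in L^1(0,T;\V_2')$ and let $\by:[0,T]\to\V_2$ be bounded and measurable. Suppose that for each $s\in[0,T)$ there is $h>0$ such that
$$\Phi(t)-\Phi(s)\le\int_s^t\langle\bg(\tau),\by(\tau)-\by(s)\rangle\,d\tau\qquad\text{for }s<t<s+h.$$
Then $\Phi$ is nonincreasing.
\end{lemma}

\begin{proof}
Put $\Phi_1(t)=\Phi(t)-2\sup\|\by\|_{\V_2}\int_0^t\|\bg\|_{\V_2'}$ and fix $s$. Let $t^*$ be the supremum of those $t$ for which $\Phi_1\le\Phi_1(s)$ on $[s,t]$. The condition on left limits gives $\Phi_1(t^*)\le\Phi_1(s)$, and then the hypothesis at $t^*$ forces $t^*=T$. So $\Phi_1$ is nonincreasing. Consequently $\Phi$ is differentiable a.e. and $\Phi(t)-\Phi(s)\le\int_s^t\Phi'$. At a common Lebesgue point $s$ of $\bg$ and $\by$, the integral in the hypothesis is $o(t-s)$. Hence $\Phi'\le0$ a.e.
\end{proof}

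In the next lemma the forces are only required to be in $L^1(0,T;\V_2')$, which is enough for Definition \ref{def} to make sense.

\begin{lemma}\label{comp}
For $i=1,2$, let $\bu_i$ be an integral solution with data $(\nu_i,\bff_i,\bu_i^0,\psi_i)$, where $\psi_i\in\mathscr T$ satisfies \eqref{bounds}. Put $\bg_i=\bff_i-\A_{\nu_i}\bu_i$, $\bw=\bu_1-\bu_2$, $\bz=\bu_1+\bu_2$, $\delta=\|\psi_1-\psi_2\|_\infty$ and $\eps=\delta/(2\psi_*+\delta)$. Then $\mathcal E=\|\bw\|^2+\eps\|\bz\|^2$ satisfies, for all $t\in[0,T]$,
$$\mathcal E(t)\le\mathcal E(0^-)+2\int_0^t\big(\langle\bg_1-\bg_2,\bw\rangle+\eps\langle\bg_1+\bg_2,\bz\rangle\big).$$
\end{lemma}

\begin{proof}
By continuity in $\eps$, it suffices to prove the inequality for $\delta/(2\psi_*+\delta)<\eps<1$. Then $\rho=1-\eps<\psi_*/(\psi_*+\delta/2)$. Fix $s<T$. By Lemma \ref{adm}, given $\eta>0$ we have $\frac12|\bD\bz(s)|\le\psi_i(\tau)+\delta/2+\eta$ for $i=1,2$ and a.e. $\tau$ in some interval $(s,s+h)$. Taking $\eta$ small, we see that $\bv=\frac\rho2\bz(s)$ is admissible on $(s,s+h)$ for both problems.

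Adding the two inequalities \eqref{I2} for this $\bv$ gives
$$\big(\bw(s)-\bw(s^-),\bw(s)\big)+\eps\big(\bz(s)-\bz(s^-),\bz(s)\big)\le0,$$
whence $\mathcal E(s)\le\mathcal E(s^-)$. Next, we have the identity
$$2\sum_{i=1}^2\|\bu_i(t)-\bv\|^2=\|\bw(t)\|^2+\|\bz(t)-\rho\bz(s)\|^2=\mathcal E(t)+\rho\|\bz(t)-\bz(s)\|^2-\rho\eps\|\bz(s)\|^2 .$$
Adding the two inequalities \eqref{I1} and dropping the term $\rho\|\bz(t)-\bz(s)\|^2$, we get for $s<t<s+h$
$$\mathcal E(t)-\mathcal E(s)\le2\int_s^t\big(\langle\bg_1-\bg_2,\bw\rangle+\eps\langle\bg_1+\bg_2,\bz\rangle\big)+2\rho\int_s^t\langle\bg_1+\bg_2,\bz-\bz(s)\rangle .$$
Now apply Lemma \ref{dini} to $\Phi(t)=\mathcal E(t)-2\int_0^t(\langle\bg_1-\bg_2,\bw\rangle+\eps\langle\bg_1+\bg_2,\bz\rangle)$.
\end{proof}

\begin{theorem}\label{cd}
For $i=1,2$, let $\bu_i$ be an integral solution with data satisfying \eqref{bounds}, \eqref{data} and $\psi_i\in\mathscr T$. Then
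\begin{multline}\label{stab}
\sup_{[0,T]}\|\bu_1-\bu_2\|^2+\max\{\nu_1,\nu_2\}\int_0^T\|\bD(\bu_1-\bu_2)\|^2\\
\le C\Big(\|\bu_1^0-\bu_2^0\|^2+\|\bff_1-\bff_2\|^2_{L^1(0,T;\bs L^2)}+\|\psi_1-\psi_2\|_\infty+|\sqrt{\nu_1}-\sqrt{\nu_2}|^2\Big).
\end{multline}
The constant $C$ depends only on $\Omega$, $T$, $\psi_*$, $\psi^*$ and on upper bounds for $\nu_i$, $\|\bu_i^0\|$ and $\|\bff_i\|_{L^1(0,T;\bs L^2)}$.
\end{theorem}

\begin{proof}
Assume $\nu_1\ge\nu_2$. In Lemma \ref{comp}, the terms on the right that contain $\eps$ are bounded by $C\delta$. Using \eqref{mono} with $\nu=\nu_1$, we find
\begin{multline}\label{gron}
\|\bw(t)\|^2+2\nu_1\int_0^t\|\bD\bw\|^2\le\|\bu_1^0-\bu_2^0\|^2+C\delta\\
+2\int_0^t\Big(\psi^*\|\bw\|^2+(\bff_1-\bff_2,\bw)-(\nu_1-\nu_2)(\bD\bu_2,\bD\bw)\Big).
\end{multline}
Since $\nu_1-\nu_2\le2\sqrt{\nu_1}(\sqrt{\nu_1}-\sqrt{\nu_2})$, we have
$$2(\nu_1-\nu_2)|(\bD\bu_2,\bD\bw)|\le\nu_1\|\bD\bw\|^2+4(\sqrt{\nu_1}-\sqrt{\nu_2})^2(\psi^*)^2|\Omega| .$$
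Also $2\int_0^t(\bff_1-\bff_2,\bw)\le\frac12\sup_{[0,t]}\|\bw\|^2+2\|\bff_1-\bff_2\|^2_{L^1(0,T;\bs L^2)}$. Gr\"onwall's inequality, applied to $\sup_{[0,t]}\|\bw\|^2$, yields \eqref{stab}.
\end{proof}

\section{Weak solutions to variational inequalities with rough thresholds}

We start with a compactness property that is independent of the regularity of $\psi$. It is a pointwise form of the bound on the total variation in a dual space used in \cite[Section 2]{GKN}.

\begin{lemma}\label{helly}
Assume \eqref{bounds} and \eqref{data}. For an integral solution $\bu$, put
$$\Lambda(t)=t+\int_0^ta+\tfrac12\|\bu^0\|^2-\tfrac12\|\bu(t)\|^2 .$$
Then $\Lambda(0)\ge0$ and, for $s<t$,
\begin{equation}\label{Lam}
\Lambda(t)-\Lambda(s)\ge t-s,\qquad\|\bu(t)-\bu(s)\|^2\le\tfrac{2\psi^*}{\psi_*}\big(\Lambda(t)-\Lambda(s)\big).
\end{equation}
Consequently, any sequence of integral solutions with the same $\nu,\bff,\bu^0,\psi_*,\psi^*$ has a subsequence that converges in $\HH$ at every $t$. The limit has one-sided limits everywhere and at most countably many discontinuities.
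\end{lemma}

\begin{proof}
Take $\bv=\bs0$ in \eqref{I2}. In \eqref{I1} take first $\bv=\bs0$ and then $\bv=\frac{\psi_*}{2\psi^*}(\bu(s)-\bu(t))\in\K_{\psi_*}$, and use \eqref{a}. This proves the inequalities.

For a sequence $\bu_n$, Helly's theorem lets us assume that $\Lambda_n\to\Lambda$ pointwise. As $\K_{\psi^*}$ is compact, we may also assume that $\bu_n$ converges on a countable dense set containing the discontinuities of $\Lambda$. By \eqref{Lam}, it then converges at every point. The limit inherits \eqref{Lam}, which gives the last assertion.
\end{proof}

\begin{theorem}\label{main}
Assume \eqref{bounds}, \eqref{data} and $\psi\in\mathscr T$.
\begin{enumerate}
\item[i)] There is a unique integral solution $\bu$. It depends on the data according to \eqref{stab}.
\item[ii)] The function $\bu$ is a weak solution.
\item[iii)] If $\bu^0$ belongs to the closure of $\bigcup_{h>0}\K_{(0,h)}$, every weak solution in $C([0,T];\HH)$ coincides with $\bu$.
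\item[iv)] If $\psi\in C([0,T];L^\infty(\Omega))$ and $\bu^0\in\K_{\psi(0)}$, then $\bu$ is continuous and $\bu(0)=\bu^0$. Hence \eqref{weak} has exactly one solution in $C([0,T];\HH)$, for every $\nu\ge0$.
\end{enumerate}
\end{theorem}

\begin{proof}
i) Uniqueness and continuous dependence follow from Theorem \ref{cd}. We prove existence in four steps, assuming $\bff\in\bs L^2(Q_T)$ in the first three.

\emph{Step 1: $\psi=\varphi(x)$ and $\bu^0\in\K_\varphi$.} Let $\phi(\bv)=\frac\nu2\|\bD\bv\|^2$ on $\K_\varphi$ and $\phi=+\infty$ elsewhere in $\HH$. This function is convex, nonnegative and lower semicontinuous. By \cite[Th\'eor\`eme 3.6]{Brezis}, for each $\bs F\in L^2(0,T;\HH)$ there is a unique $\bu\in H^1(0,T;\HH)$ with $\partial_t\bu+\partial\phi(\bu)\ni\bs F$ and $\bu(0)=\bu^0$, and it satisfies $\|\partial_t\bu\|_{L^2(Q_T)}\le\|\bs F\|_{L^2(Q_T)}+\sqrt{2\phi(\bu^0)}$.

Given $\by\in C([0,T];\HH)$ with values in $\K_\varphi$, take for $\bs F$ the projection of $\bff-(\by\cdot\nabla)\by$ onto $\HH$. It is bounded in $\bs L^2(Q_T)$ independently of $\by$. For large $R$, the map $\by\mapsto\bu$ therefore leaves invariant the set
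$$\{\by\in H^1(0,T;\HH):\ \by(t)\in\K_\varphi\text{ for all }t,\ \|\partial_t\by\|_{L^2(Q_T)}\le R\},$$
which is convex and compact in $C([0,T];\HH)$. The map is continuous, because
$$\tfrac12\|\bu_1(t)-\bu_2(t)\|^2\le\int_0^T\|\by_1\otimes\by_1-\by_2\otimes\by_2\|\,\|\bD(\bu_1-\bu_2)\|\le C\sup_{[0,T]}\|\by_1-\by_2\| .$$
Schauder's theorem gives a fixed point, which is a strong solution.

\emph{Step 2: $\psi=\varphi_k(x)$ on the cells $[t_k,t_{k+1})$ of a finite partition.} On each cell we use Step 1, starting from the projection of $\bu(t_k^-)$ onto $\K_{\varphi_k}$. This gives \eqref{I2}. A projection does not increase the distance to a point of the convex set, so \eqref{I1} holds also across the nodes.

\emph{Step 3: $\psi$ is simple.} Put $\K^\pm(t)=\bigcap_{j\in J^\pm(t)}\K_{\varphi_j}$. For small $h$ we have $\K_{(t,t+h)}=\K^+(t)$ and $\K_{(t-h,t)}=\K^-(t)$. If $J^+(t)\ne J^-(t)$, then for some $j$ the point $t$ is an endpoint of a maximal open interval that meets $E_j$ in a null set. There are at most countably many such points. Choose nested finite partitions $P_n$ of $[0,T]$, with mesh tending to zero, whose union contains all of them.

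On each cell $I$ of $P_n$ let $\psi_n=\min\{\varphi_j:|E_j\cap I|>0\}$. Then $\psi_n\le\psi$ a.e., and the convex set on the cell $I$ is exactly $\K_I$. Let $\bu_n$ be given by Step 2. By Lemma \ref{helly} we may assume that $\bu_n(t)\to\tilde\bu(t)$ for all $t$. Put $\bu(t)=\tilde\bu(t^+)$ for $t<T$ and $\bu(T)=\tilde\bu(T^-)$. Then $\bu\in\mathscr K_\psi$.

Let $\bv\in\K_{(s,t)}$ and $s<s'<t'<t$. For large $n$, all the cells that meet $[s',t']$ lie in $(s,t)$. Hence $\bu_n$ satisfies \eqref{I1} on $(s',t')$, with $\bu_n(t')$ on the left. We let $n\to\infty$, using \eqref{lsc}, \eqref{a} and Fatou's lemma, and then let $s'\downarrow s$ and $t'\uparrow t$. This gives \eqref{I1} for $\bu$.

To prove \eqref{I2} at a time $t<T$, put $\by=\bu(t^-)$. If $t>0$, then $\by\in\K^-(t)$ by Lemma \ref{adm}. If $t$ is not a node of any $P_n$, then $\by\in\K_{(t-h,t+h)}$ for small $h$. Using \eqref{I1} on this interval and letting $h\to0$, we get $\bu(t)=\by$.

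Suppose now that $t$ is a node. If $t>0$, then for small $h$ and large $n$
$$\|\bu_n(t^-)-\by\|^2\le\|\bu_n(t-h)-\by\|^2+2\int_{t-h}^ta .$$
Letting $n\to\infty$ and then $h\to0$, we obtain $\bu_n(t^-)\to\by$. This is trivially true also for $t=0$. For large $n$, $\bu_n(t)$ is the projection of $\bu_n(t^-)$ onto $\K^+(t)$. So $\bu_n(t)$ tends to the projection $\bp$ of $\by$ onto $\K^+(t)$. In the same way,
$$\|\bu_n(t+h)-\bp\|^2\le\|\bu_n(t)-\bp\|^2+2\int_t^{t+h}a$$
for small $h$ and large $n$, which gives $\bu(t)=\bp$. As $\K_{(t,t')}\subset\K^+(t)$ for all $t'>t$, \eqref{I2} follows.

\emph{Step 4: the general case.} Take simple thresholds $\psi_n$ satisfying \eqref{bounds}, with $\delta_n=\|\psi_n-\psi\|_\infty\to0$. Take $\bff_n\in\bs L^2(Q_T)$ converging to $\bff$ in $L^1(0,T;\bs L^2(\Omega))$. By \eqref{stab}, the corresponding solutions converge uniformly on $[0,T]$ to some $\bu\in\mathscr K_\psi$. If $\bv\in\K_{(s,t)}$, then $\frac{\psi_*}{\psi_*+\delta_n}\bv$ is admissible for $\psi_n$ on $(s,t)$. Thus \eqref{I1} and \eqref{I2} pass to the limit.

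\medskip
ii) Any $\bv\in\mathscr K_\psi\cap\mathscr W_2$ is an integral solution with force $\partial_t\bv+\A_\nu\bv$ and initial value $\bv(0)$, with equality in \eqref{I1}. Lemma \ref{comp} with $\delta=0$ gives
$$\|\bu(T)-\bv(T)\|^2\le\|\bu^0-\bv(0)\|^2+2\int_0^T\langle\bff-\A_\nu\bu-\partial_t\bv,\bu-\bv\rangle,$$
which implies \eqref{weak}.

\medskip
iii) In this part $\bu$ denotes a continuous weak solution, and we show that it is an integral solution. Put $\bg=\bff-\A_\nu\bu$ and
$$m(t)=\tfrac12\|\bu(0)\|^2-\tfrac12\|\bu(t)\|^2+\int_0^t\langle\bg,\bu\rangle,\qquad\mathcal L(\bv)=\int_0^T\big((\partial_t\bv,\bu)+\langle\bg,\bv\rangle\big).$$
Let $H(s,t)\ge0$ be the supremum of $\mathcal L(\bv)$ over all $\bv\in\mathscr K_\psi$ that are Lipschitz in time with values in $\V_2$ and compactly supported in $(s,t)$. Write $H(t)=H(0,t)$ and $H(0)=0$. Clearly $H(s)+H(s,t)\le H(t)$.

For $\bv$ in the class defining $H(T)$, we use in \eqref{weak} the function
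$$\bv+(1-t/h)^+\bz_0+\big(1-(T-t)/h\big)^+\bz_T,$$
where $\bz_0\in\K_{(0,h)}$ and $\bz_T\in\K_{(T-h,T)}$ for all small $h$. Letting $h\to0$, we get
$$\mathcal L(\bv)\le m(T)+\tfrac12\|\bz_T-\bu(T)\|^2-\tfrac12\|\bz_0-\bu(0)\|^2+\tfrac12\|\bz_0-\bu^0\|^2 .$$
By Lemma \ref{adm} we may let $\bz_T\to\bu(T)$, and by assumption we may let $\bz_0\to\bu^0$. Therefore
\begin{equation}\label{HT}
H(T)\le m(T)-\tfrac12\|\bu(0)-\bu^0\|^2 .
\end{equation}
On the other hand, let $\bz\in\K_{(s,t)}$ and take $\bv=\vartheta\bz$, with piecewise linear cut-offs $\vartheta$ tending to $1_{(s,t)}$. We obtain
\begin{equation}\label{Hst}
\big(\bz,\bu(s)-\bu(t)\big)+\int_s^t\langle\bg,\bz\rangle\le H(s,t)\le H(t)-H(s).
\end{equation}
For $0<\rho<1$ and $t$ close to $s$, Lemma \ref{adm} allows the choice $\bz=\rho\bu(s)$. Since $(\bu(s),\bu(s)-\bu(t))\ge\frac12\|\bu(s)\|^2-\frac12\|\bu(t)\|^2$, the function $\Phi=m-H/\rho$ satisfies
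$$\Phi(t)-\Phi(s)\le\int_s^t\langle\bg,\bu-\bu(s)\rangle .$$
As $m$ is continuous and $H$ is nondecreasing, Lemma \ref{dini} applies. Letting $\rho\to1$, we see that $m-H$ is nonincreasing. It vanishes at $t=0$, so \eqref{HT} forces $m=H$ and $\bu(0)=\bu^0$. Now \eqref{Hst} is exactly \eqref{I1}, and \eqref{I2} is trivial.

\medskip
iv) For every $s\in[0,T)$ we have $\bu(s^-)\in\K_{\psi(s)}$. Hence, if $0<\rho<1$, then $\rho\bu(s^-)\in\K_{(s,s+h)}$ for small $h$. Using this function in \eqref{I2} and letting $\rho\to1$, we get $\bu(s)=\bu(s^-)$. The case $s=0$ also shows that $\bu^0$ satisfies the assumption of iii).
\end{proof}

Thus the solutions of \cite[Theorems 2.1 and 3.1]{RS26} are unique also for $\nu=0$. They are the limit of the whole family of viscous solutions, as we now show.

\begin{theorem}\label{inv}
Assume \eqref{bounds}, \eqref{data} and $\psi\in\mathscr T$. Let $\bu_\nu$ be the integral solution with viscosity $\nu>0$, and $\bu$ the one with $\nu=0$. Then, as $\nu\to0$,
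$$\sup_{[0,T]}\|\bu_\nu-\bu\|=o(\sqrt\nu)\qquad\text{and}\qquad\bu_\nu\to\bu\ \text{ strongly in }\mathscr V_p\text{ for all }p<\infty .$$
\end{theorem}

\begin{proof}
Put $\bw=\bu_\nu-\bu$. By \eqref{gron} and Gr\"onwall's inequality,
$$\sup_{[0,T]}\|\bw\|^2+\nu\int_0^T\|\bD\bw\|^2\le C\nu\int_0^T|(\bD\bu,\bD\bw)| .$$
In particular $\bw(t)\to\bs0$ in $\HH$, and so weakly in $\V_2$, for every $t$. The last integral then tends to zero by dominated convergence. This gives the rate, and also $\bD\bw\to0$ in $L^2(Q_T)$. As $|\bD\bw|\le2\psi^*$, we conclude by Korn's inequality.
\end{proof}

\begin{theorem}\label{meas}
Under the sole assumptions \eqref{bounds} and \eqref{data}, there is a weak solution having one-sided limits in $\HH$ at every time.
\end{theorem}

\begin{proof}
Extend $\psi$ evenly across $t=0$ and put $\psi_n(t)=n\int_{t-1/n}^t\psi$. Then $\psi_n\in C([0,T];L^\infty(\Omega))$ satisfies \eqref{bounds}, and $\psi_n\to\psi$ in $L^2(Q_T)$. By Lemma \ref{helly}, a subsequence of the corresponding integral solutions $\bu_n$ converges at every time to some $\bu$ with one-sided limits. It also converges weakly in $\mathscr V_2$, so $\bu\in\mathscr K_\psi$.

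If $\bv\in\mathscr K_\psi\cap\mathscr W_2$, its averages $\bv_n$, defined in the same way, belong to $\mathscr K_{\psi_n}$ and converge to $\bv$ in $\mathscr W_2$. Since $\bu_n\otimes\bu_n\to\bu\otimes\bu$ in $L^2(Q_T)$, \eqref{lsc} allows us to pass to the limit in \eqref{weak}, written for $\bu_n$ and $\bv_n$.
\end{proof}

\section{Optimality of the estimates and of the assumptions}

The examples of this section work for every $\Omega$, $d\ge2$ and $T$. Assume $0\in\Omega$ and fix a ball $B\Subset\Omega$ centred at the origin. Fix $\zeta\in C_c^\infty(\Omega)$, $\zeta_0\in C_c^\infty(B)$ and $\chi\in C_c^\infty(\frac12B)$ such that
$$\zeta=1\text{ in }B,\qquad0\le\zeta_0\le1,\qquad\zeta_0=1\text{ in }\tfrac12B,\qquad\chi\ge0,\qquad\int_\Omega\chi=1 .$$
To a stream function $\phi(x_1,x_2)$ we associate the solenoidal field $(\partial_2(\zeta\phi),-\partial_1(\zeta\phi),0,\dots,0)$. In $B$, its symmetric gradient is
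$$\sqrt2\,\partial_{12}\phi\;\bN+\tfrac1{\sqrt2}(\partial_{22}\phi-\partial_{11}\phi)\,\bS,\qquad\bN=\frac{e_1\otimes e_1-e_2\otimes e_2}{\sqrt2},\quad\bS=\frac{e_1\otimes e_2+e_2\otimes e_1}{\sqrt2}.$$
The matrices $\bN$ and $\bS$ are orthonormal. For a field $\bU$ with $|\bD\bU|\le\kappa$, where $\kappa$ is a large fixed constant, we define the threshold
$$\psi_{\bU}=\zeta_0|\bD\bU|+(1-\zeta_0)\kappa\ \ge|\bD\bU| .$$

In Theorems \ref{half} and \ref{nonuniq}, $\bV$ is the field with stream function $x_1x_2/\sqrt2$, and $\bM$ is the constant value of $\bD\bV$ in $B$, so that $|\bM|=1$. We take
\begin{equation}\label{force}
\bu^0=\bV,\qquad\bff=\A_\nu\bV-\beta\,\nabla\cdot(\chi\bM),\qquad\beta>0.
\end{equation}
Then $\langle\bff-\A_\nu\bV,\bv-\bV\rangle=\beta\int_\Omega\chi(\bM:\bD\bv-1)\le0$ for all $\bv\in\K_{\psi_{\bV}}$. So $\bV$ is a stationary solution for the threshold $\psi_{\bV}$.

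\begin{theorem}\label{half}
For every $\nu\ge0$ there are smooth, time-independent data $\bff$, $\bu^0\in\K_\psi$ and $\psi\ge1$, and a constant $c>0$, with the following property. There are smooth, time-independent thresholds $\psi_\theta\ge\psi$ with $0<\|\psi_\theta-\psi\|_\infty\to0$ as $\theta\to0$, whose solutions satisfy
$$\sup_{[0,T]}\|\bu_\theta-\bu\|\ge c\,\|\psi_\theta-\psi\|_\infty^{1/2}.$$
\end{theorem}

\begin{proof}
Take \eqref{force} and $\psi=\psi_{\bV}$, so that $\bu=\bV$. For small $\theta>0$, rotate the coordinates $(x_1,x_2)$ by the angle $\theta/2$, so that the stream function of $\bV$ becomes
$$\tfrac{\cos\theta}{\sqrt2}x_1x_2+\tfrac{\sin\theta}{2\sqrt2}(x_2^2-x_1^2).$$
From now on $\bN$ and $\bS$ refer to the new coordinates, and $\bM=\cos\theta\,\bN+\sin\theta\,\bS$. For $0<\ell\le1$, let $\bU$ be the field with stream function
$$\tfrac1{\sqrt2}x_1x_2+2\sqrt2\sin\theta\,\big(\tfrac12x_2^2-\ell^2\cos(x_2/\ell)\big).$$
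Then $\bD\bU=\bN+2\sin\theta\,(1+\cos(x_2/\ell))\,\bS$ in $B$, and $\bZ=\bU-\bV$ satisfies $\|\bZ\|_{C^1}\le C\theta$. Here and below, $C$ is independent of $\theta$, $\ell$ and $\beta$. The threshold $\psi_\theta=\psi_{\bU}$ is smooth and different from $\psi$, and $0\le\psi_\theta-\psi\le8\theta^2$.

We claim that, if $\ell=\ell(\theta)$ is small enough,
\begin{equation}\label{layer}
\int_\Omega\chi\,\bN:\bD\bv\le1+\theta^3\quad\forall\,\bv\in\K_{\psi_\theta},\qquad\int_\Omega\chi\,\bS:\bD\bZ\ge\tfrac12\sin\theta .
\end{equation}
The second inequality holds because $\bS:\bD\bZ=\sin\theta\,(1+2\cos(x_2/\ell))$ in $B$. For the first, let $b\ge0$ be a smooth $2\pi$-periodic function with mean $1$, supported where $1+\cos\le\theta$, and put $b_\ell=b(x_2/\ell)$. By incompressibility,
$$\sqrt2\,\bN:\bD\bv=2\partial_1v_1+\sum_{i\ge3}\partial_iv_i,$$
which contains no derivative in $x_2$. We move these derivatives onto $\chi$, and then integrate the oscillating factor $1-b_\ell$ by parts in $x_2$. This shows that $\int_\Omega\chi(1-b_\ell)\,\bN:\bD\bv\to0$ as $\ell\to0$, uniformly for $\bv\in\K_\kappa$. On the support of $\chi b_\ell$ we have $\psi_\theta\le1+2\theta^4$, and $\int_\Omega\chi b_\ell\to1$. This proves \eqref{layer}.

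Put $\be=\bu_\theta-\bV$ and $\mu=\sup_{[0,T]}\|\be\|$. By \eqref{layer}, for small $\theta$,
$$\int_\Omega\chi\bM:\bD(\bu_\theta-\bU)\le\theta^3+\sin\theta\int_\Omega\chi\,\bS:(\bD\be-\bD\bZ)\le C\theta\mu-\tfrac14\theta^2 .$$
Moreover, by \eqref{mono} and $|\bD\bZ|\le C\theta$,
$$-\langle\A_\nu\bu_\theta-\A_\nu\bV,\be-\bZ\rangle\le\tfrac\nu4\|\bD\bZ\|^2+\kappa\mu^2+C\theta\mu .$$
Thus \eqref{I1}, on $(0,T)$ and with $\bv=\bU$, gives
$$-C\theta\mu\le\tfrac12\|\be(T)-\bZ\|^2-\tfrac12\|\bZ\|^2\le T\Big(\big(C\nu-\tfrac\beta4\big)\theta^2+C(1+\beta)\theta\mu+\kappa\mu^2\Big).$$
Choose $\beta=4(C\nu+1)$. Then $\theta^2\le C'(\theta\mu+\mu^2)$ with $C'$ independent of $\theta$, and so $\mu\ge c\,\theta$.
\end{proof}

\begin{theorem}\label{rate}
Let $\omega(\nu)>0$ tend to zero as $\nu\to0$. For $\psi\equiv1$, there are $\bu^0\in\K_1$ and a time-independent $\bff\in\bs L^\infty(\Omega)$ such that, in Theorem \ref{inv},
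$$\limsup_{\nu\to0}\ \frac{\sup_{[0,T]}\|\bu_\nu-\bu\|}{\sqrt\nu\,\omega(\nu)}=\infty .$$
\end{theorem}

\begin{proof}
Fix a solenoidal field $\bW\in C_c^\infty((0,1)^d)$ with $\|\bD\bW\|_\infty=1$, and disjoint cubes $Q_k\subset B$ with $|Q_{k+1}|\le|Q_k|/9$. Divide $Q_k$ into cubes $x_j+\ell_k(0,1)^d$, and let $\bV_k=\ell_k\bW((x-x_j)/\ell_k)$ on each of them and $\bV_k=\bs0$ elsewhere. The number $\alpha_k=\|\bD\bV_k\|$ does not depend on $\ell_k$, and
$$\sum_{j>k}\alpha_j^2\le\tfrac18\alpha_k^2,\qquad\|\bV_k\|\le C\ell_k\alpha_k,\qquad\|\nabla\cdot\bD\bV_k\|\le C\alpha_k/\ell_k .$$
Let $C_k=\sum_{j<k}\|\nabla\cdot\bD\bV_j\|$. We choose $\ell_k\le1/k$ successively, so small that $C_k\ell_k\le\alpha_k$ and $k\,\omega(\ell_k^2)\le\alpha_k$. Put $\bV=\sum_k\bV_k$, $\bu^0=\bV$ and $\bff=(\bV\cdot\nabla)\bV$. The inviscid solution is then $\bu=\bV$.

Let $\nu=\ell_k^2$, $\be=\bu_\nu-\bV$, $\mu=\sup_{[0,T]}\|\be\|$ and $\by=\be+\bV_k$. Suppose that $\mu\le c\,\ell_k\alpha_k$, with $c\le1$ small. Then
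$$\alpha_k\|\bD\by\|\ge(\bD\by,\bD\bV_k)\ge(1-Cc)\alpha_k^2,$$
so $\|\bD\by\|\ge\alpha_k/2$. As $\bu_\nu=\by+\sum_{j\ne k}\bV_j$ and the supports of the $\bV_j$ are disjoint,
$$-(\bD\bu_\nu,\bD\by)\le-\tfrac12\|\bD\by\|^2+C_k\mu+\tfrac12\sum_{j>k}\alpha_j^2\le\big(c-\tfrac1{16}\big)\alpha_k^2 .$$
Since $\bV=\bV_k$ in $Q_k$, we also have $|\langle\A_0\bu_\nu-\A_0\bV,\by\rangle|\le2\mu^2+2\mu\|\bV_k\|$. Hence \eqref{I1}, with $\bv=\bV-\bV_k$, gives
$$-\mu\|\bV_k\|\le T\Big(\big(c-\tfrac1{16}\big)\ell_k^2\alpha_k^2+2\mu^2+2\mu\|\bV_k\|\Big).$$
Dividing by $\ell_k^2\alpha_k^2$, we get $T/16\le C(1+T)c$. This is false for a small $c$ that does not depend on $k$. Therefore $\mu>c\,\ell_k\alpha_k\ge ck\sqrt\nu\,\omega(\nu)$.
\end{proof}

Next we show that the assumption $\psi\in\mathscr T$ cannot be dropped from Theorem \ref{main} iii). The threshold below has small and very brief dips, which the solutions can follow but the test functions cannot.

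\begin{theorem}\label{nonuniq}
For every $\nu\ge0$ there are a smooth force $\bff$, a threshold $\psi$ satisfying \eqref{bounds} and a smooth $\bu^0\in\K_{\psi(0)}$ with the following properties. The threshold is independent of $t$ near $t=0$ and belongs to $C([0,T];L^p(\Omega))$ for all $p<\infty$, and \eqref{weak} has infinitely many solutions in $C([0,T];\HH)$ with initial value $\bu^0$.
\end{theorem}

\begin{proof}
Take \eqref{force} with $\beta=1$, and $\kappa\ge\|\bD\bV\|_\infty+1$. Rescaling $-\bV$, we find a solenoidal $\bW\in C_c^\infty(\R^d)$ and $\gamma>0$ such that $|\bD\bW|\le\frac12$ everywhere and $\bD\bW=-\gamma\bM$ in $[0,1]^d$. By compactness,
$$\varpi(r)=\sup\{\|\by\|_\infty:\by\in\K_{2\kappa},\ \|\by\|_{\V_2'}\le r\}\to0\qquad\text{as }r\to0 .$$
Let $\mathcal C\subset(0,T)$ be a Cantor set of positive measure, and let $r_n=\eps2^{-n}$ with $\eps$ small. In the $n$-th gap of $\mathcal C$ choose a closed interval $I_n$ such that $|I_n|\le r_n$ and $\varpi(|I_n|^{1/4})\le r_n^2$.

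Let $Q_{nj}=x_{nj}+r_n[0,1]^d$ be the cubes of the grid of mesh $r_n$ that meet the support of $\chi$. There are at most $Cr_n^{-d}$ of them. Let $\vartheta_{nj}(t)$ be tent functions with disjoint supports in $I_n$, attaining their maximum $1$ at $t_{nj}$. Define
$$\bs Y=\sum_{n,j}\vartheta_{nj}(t)\bW_{nj}(x),\quad\bW_{nj}=r_n\bW\Big(\frac{x-x_{nj}}{r_n}\Big),\quad\bu=\bV+\bs Y,\quad\psi(t)=\psi_{\bu(t)} .$$
For small $\eps$, all the $\bW_{nj}$ are supported in $\frac12B$. Then $\frac12\le\psi\le\kappa$ and $\bu\in\mathscr K_\psi$. Since $\|\bD\bW_{nj}\|_{L^p}\le Cr_n^{d/p}$, we have $\bu\in C([0,T];\V_p)$ and $\psi\in C([0,T];L^p(\Omega))$ for all $p<\infty$.

Let $\bv\in\mathscr K_\psi\cap\mathscr W_2$. By continuity, $\bv(t)\in\K_{\psi(t)}$ for every $t$. In particular, $|\bD\bv(t_{nj})|\le1-\gamma$ in $Q_{nj}$. Fix $s_n\in I_n$. For large $n$ we have $\|\bv(s_n)-\bv(t_{nj})\|_{\V_2'}\le|I_n|^{1/4}$, and so $\|\bv(s_n)-\bv(t_{nj})\|_\infty\le r_n^2$. The divergence theorem gives
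$$\int_{Q_{nj}}\bM:\bD\bv(s_n)\le(1-\gamma+Cr_n)\,r_n^d .$$
Summing with the weights $\chi(x_{nj})$, we get $\int_\Omega\chi\bM:\bD\bv(s_n)\le1-\gamma+Cr_n$. Every point of $\mathcal C$ is the limit of a subsequence of $(s_n)$. Therefore
\begin{equation}\label{gap}
\int_\Omega\chi\bM:\bD\big(\bV-\bv(t)\big)\ge\gamma\qquad\text{for }t\in\mathcal C .
\end{equation}
At the other times outside $\bigcup I_n$ this integral is nonnegative, because there $\psi(t)=\psi_{\bV}$.

Let $\mathcal F(\bu,\bv)$ be the left hand side of \eqref{weak} minus its right hand side. Then
\begin{multline*}
\mathcal F(\bu,\bv)=\tfrac12\|\bv(T)-\bV\|^2-\int_0^T\langle\partial_t\bv,\bs Y\rangle\\
+\int_{Q_T}\chi\bM:\bD(\bu-\bv)+\int_0^T\langle\A_\nu\bu-\A_\nu\bV,\bv-\bu\rangle .
\end{multline*}
Integrating by parts on the support of each $\vartheta_{nj}$, we bound the second term by $2\|\bv\|_\infty\sum_{n,j}\|\bW_{nj}\|_{L^1}\le C\eps$. The intervals $I_n$ contribute at most $C\eps$ in absolute value to the last two terms, and $\bu=\bV$ outside these intervals. By \eqref{gap},
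$$\mathcal F(\bu,\bv)\ge\gamma|\mathcal C|-C\eps\ge\tfrac12\gamma|\mathcal C|$$
for all $\bv$, if $\eps$ is small.

Finally, take a nonzero $\vartheta\in C_c^\infty(0,\min\mathcal C)$ with $0\le\vartheta\le1$. For $0\le\alpha\le1$, the function $\bu_\alpha=\bu-\alpha\vartheta\bV$ belongs to $\mathscr K_\psi$. An integration by parts in time gives $|\mathcal F(\bu_\alpha,\bv)-\mathcal F(\bu,\bv)|\le C\alpha$, uniformly in $\bv$. So $\bu_\alpha$ is a weak solution for all small $\alpha$.
\end{proof}

\begin{remark}
The lower bound $\psi_*>0$ cannot be dropped from Theorem \ref{main} iv), even for Lipschitz thresholds. Let $\bV$ have the stream function $-x_1x_2^2-x_1^3/3$. In $B$ we have $\bV=(-2x_1x_2,x_1^2+x_2^2,0,\dots,0)$ and $|\bD\bV|=2\sqrt2|x_2|$. Put $\psi=\zeta_0(|\bD\bV|-t)^++(1-\zeta_0)\kappa$, so that $\bV\in\K_{\psi(0)}$. For $t>0$, any element of $\K_{\psi(t)}$ is a rigid motion near $\frac12B\cap\{x_2=0\}$, and is therefore affine on this set. As $\bV$ is not affine there, no function in $\mathscr K_\psi\cap C([0,T];\HH)$ has the initial value $\bV$.
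\end{remark}

\section{Solutions of the quasi-variational inequality with $\nu\ge0$}

We now let the threshold depend on the solution. Since Lemma \ref{helly} provides the compactness, continuity of the functional is enough.

\begin{theorem}\label{qvi}
Assume \eqref{data}. Let $\Psi:\mathscr K_{\psi^*}\to\mathscr T$ be continuous from the norm of $\bs L^2(Q_T)$ to the norm of $L^\infty(Q_T)$, with values satisfying \eqref{bounds}. Then there is a function $\bu$ which is the integral solution, and hence a weak solution, for the threshold $\Psi[\bu]$. If $\Psi[\bu]\in C([0,T];L^\infty(\Omega))$ and $\bu^0\in\K_{\Psi[\bu](0)}$, then $\bu$ is continuous and $\bu(0)=\bu^0$.
\end{theorem}

\begin{proof}
The set $\mathscr K_{\psi^*}$ is closed and convex in $\bs L^2(Q_T)$. Consider the map that sends $\bv\in\mathscr K_{\psi^*}$ to the integral solution with threshold $\Psi[\bv]$. It is continuous by \eqref{stab}, and its range is relatively compact by Lemma \ref{helly}. Schauder's theorem gives a fixed point, and the remaining assertions follow from Theorem \ref{main}.
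\end{proof}

\begin{remark}
On $\mathscr K_{\psi^*}$, convergence in $\bs L^2(Q_T)$ implies convergence in $L^p(0,T;\bs C(\overline\Omega))$ for all $p<\infty$. So Theorem \ref{qvi} extends to $\nu=0$ the existence of quasi-variational solutions in \cite[Examples 5.2 and 5.3]{RS26}. It also covers thresholds that are local in space, such as $G\big(x,t,\int_0^t\bu(x,s)\,ds\big)$ with $G$ continuous and $\psi_*\le G\le\psi^*$.
\end{remark}

The local and instantaneous threshold $G(x,t,\bu(x,t))$ behaves differently.

\begin{theorem}\label{nocont}
There are a bounded Lipschitz function $G$ on $\overline Q_T\times\R^d$, with $\inf G>0$, and a smooth $\bu^0\in\V_2$ with $|\bD\bu^0|\le G(\cdot,0,\bu^0)$, such that no $\bu\in C([0,T];\HH)\cap\mathscr V_2$ satisfies
$$\bu(0)=\bu^0,\qquad|\bD\bu|\le G(x,t,\bu)\quad\text{a.e. in }Q_T .$$
\end{theorem}

\begin{proof}
With the notation of Section 4, let $\bu^0=\bV$ have the stream function $x_1^2x_2-x_2^3/3$, and let $\kappa=\|\bD\bV\|_\infty$. We show that
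$$G_n(x,t,\bs\xi)=\tfrac1n+\kappa\big(1-\tfrac tT-n|\bs\xi-\bV(x)|\big)^+$$
has the required property for large $n$.

Let $\Delta$ be the intersection of $B$ with the plane of the variable $z=x_1+ix_2$. For a continuous field $\by$, let $\by^\flat$ be the restriction of $y_1+iy_2$ to $\Delta$. Then $\bV^\flat=\bar z^2$. Let $2c_0>0$ be the distance, in the maximum norm, from $\bV^\flat$ to the space $\mathcal R=\{icz+b:c\in\R,\ b\in\mathbb C\}$ of plane rigid motions. Each equation $\bar z^2=icz+b$ has finitely many solutions. This is clear if $c=0$. Otherwise, the conjugate equation expresses $\bar z$ as a quadratic polynomial in $z$, and we obtain an equation of degree four.

Suppose that, for infinitely many $n$, there is a function $\bu_n$ as in the statement for $G_n$. It is continuous with values in $\bs C(\overline\Omega)$ and satisfies the constraint at every time. Since $|\bD\bu_n(T)|\le1/n$, we have $\bu_n(T)\to\bs0$ uniformly. So for large $n$ there is $t_n$ with $\|\bu_n(t_n)^\flat-\bV^\flat\|_\infty=c_0$. A subsequence of $\bu_n(t_n)$ converges uniformly to some $\by$, and $\|\by^\flat-\bV^\flat\|_\infty=c_0$.

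On each compact subset of the open set $\{\by\ne\bV\}$ we eventually have $|\bD\bu_n(t_n)|\le1/n$. Hence $\by$ is locally a rigid motion in this open set. Let $O$ be a component of $\{\by^\flat\ne\bV^\flat\}$. Then $\by^\flat=R$ in $O$ for some $R\in\mathcal R$, and $R=\bar z^2$ on $\Delta\cap\partial O$. So $\Delta\cap\partial O$ is finite. A finite set does not disconnect a disc, and therefore $O$ is dense in $\Delta$. Thus $\by^\flat=R$, which contradicts the definition of $c_0$.
\end{proof}

So jumps cannot be avoided, whatever the force and the viscosity. A jump changes the threshold and may set off further jumps at the same instant, which we separate by letting time pause. Let $G\in C(\overline Q_T\times\R^d)$ satisfy $\psi_*\le G\le\psi^*$, and put $\Psi(t,\by)=G(\cdot,t,\by(\cdot))$. This map is uniformly continuous from $[0,T]\times\K_{\psi^*}$ to $L^\infty(\Omega)$, which is all that we shall use.

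\begin{theorem}\label{pauses}
Assume \eqref{data}. There are $L>0$, a continuous nondecreasing surjection $\st:[0,L]\to[0,T]$ and a function $\su:[0,L]\to\K_{\psi^*}$, right-continuous with left limits in $\HH$, with the following properties. Put $\su(0^-)=\bu^0$ and $\K(\sigma)=\K_{\Psi(\st(\sigma),\su(\sigma))}$. Define $\bu(\st(\sigma))=\su(\sigma)$, which is unambiguous except at countably many times.
\begin{enumerate}
\item[i)] For every $\sigma$, $\su(\sigma)$ is the projection of $\su(\sigma^-)$ onto $\K(\sigma)$. In particular, $|\bD\bu|\le G(x,t,\bu)$ a.e. in $Q_T$.
\item[ii)] If $\sigma_1<\sigma_2$ and $\bv\in\K(\sigma)$ for all $\sigma\in[\sigma_1,\sigma_2]$, then
$$\tfrac12\|\su(\sigma_2)-\bv\|^2\le\tfrac12\|\su(\sigma_1)-\bv\|^2+\int_{\st(\sigma_1)}^{\st(\sigma_2)}\langle\bff-\A_\nu\bu,\bu-\bv\rangle .$$
\end{enumerate}
\end{theorem}

\begin{proof}
Let $P_\varphi$ be the projection onto $\K_\varphi$. By \eqref{stab} at $t=0$, $P_\varphi\by$ depends continuously on $(\by,\varphi)\in\HH\times L^\infty(\Omega)$, for $\psi_*\le\varphi\le\psi^*$.

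Put $t_k=kT/n$ and define $\bu_n$ recursively, starting from $\bu_n(0^-)=\bu^0$. Schauder's theorem in $\K_{\psi^*}$ gives a point $\bp_k=P_{\Psi(t_k,\bp_k)}\bu_n(t_k^-)$. On $[t_k,t_{k+1})$ we set $\psi_n=\Psi(t_k,\bp_k)$, and we let $\bu_n$ be the integral solution with this threshold and initial value $\bp_k$. At $t=T$ both functions are extended by continuity. As in Step 2 of Theorem \ref{main}, $\bu_n$ is the integral solution for $\psi_n$ on $[0,T]$. By \eqref{I1}, $\|\bu_n(t)-\bp_k\|^2\le2\int_{t_k}^ta$ on the $k$-th cell. Hence
\begin{equation}\label{cons}
\sup_{t\in[0,T]}\|\psi_n(t)-\Psi(t,\bu_n(t))\|_\infty\to0 .
\end{equation}

Let $\Lambda_n$ be given by Lemma \ref{helly}, and take $L\ge2+\sup_n\Lambda_n(T)$. For $\sigma\in[0,L]$ define
$$\st_n(\sigma)=\min\{t:\Lambda_n(t)\ge\sigma-1\},$$
with $\st_n(\sigma)=T$ if this set is empty. By \eqref{Lam}, $\st_n$ is nondecreasing and $1$-Lipschitz. It equals $0$ on $[0,1]$ and $T$ on $[L-1,L]$. The real functions $\lambda_n=\Lambda_n\circ\st_n$ are uniformly bounded, nondecreasing and right-continuous, and they are constant on these two intervals. For $\sigma_1\le\sigma\le\sigma_2$ we have
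$$\min\{\lambda_n(\sigma)-\lambda_n(\sigma_1),\ \lambda_n(\sigma_2)-\lambda_n(\sigma)\}\le\sigma_2-\sigma_1 .$$
Indeed, either $\st_n(\sigma)=\st_n(\sigma_2)$, or else $\sigma_1-1\le\lambda_n(\sigma_1)\le\lambda_n(\sigma)<\sigma_2-1$.

These properties imply relative compactness in the Skorokhod topology \cite[Theorem 12.4]{Billingsley}. That is, along a subsequence there are increasing homeomorphisms $\gamma_n$ of $[0,L]$, converging uniformly to the identity, such that $\lambda_n\circ\gamma_n$ converges uniformly.

By \eqref{Lam}, $\bu_n=F_n\circ\Lambda_n$, where the $F_n$ are uniformly $\frac12$-H\"older on the range of $\Lambda_n$. We extend $F_n$ to $[0,L]$, affinely in the gaps of this range and by constants near the ends. The extensions are still uniformly H\"older and take values in the compact set $\K_{\psi^*}$. Applying Ascoli's theorem to $F_n$ and to $\st_n$, we may assume that
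$$\tau_n:=\st_n\circ\gamma_n\to\st,\qquad\su_n:=\bu_n\circ\tau_n\to\su\qquad\text{uniformly on }[0,L].$$
The limits have the stated regularity. By \eqref{cons}, $\psi_n\circ\tau_n\to\Psi(\st,\su)$ in $L^\infty(\Omega)$, uniformly on $[0,L]$.

By construction, $\su_n(\sigma)=P_{\psi_n(\tau_n(\sigma))}\su_n(\sigma^-)$ for all $\sigma$, and i) follows by passing to the limit.

For all but countably many $t$, the set $\st^{-1}(t)$ is a single point $\sigma$ at which $\su$ is continuous. If $\tau_n(\sigma_n)=t$, then $\sigma_n\to\sigma$, and so $\bu_n(t)\to\bu(t)$. Given $\bv$ as in ii), there are $\rho_n\to1$ such that $\rho_n\bv\in\K_{\psi_n(t)}$ for all $t\in[\tau_n(\sigma_1),\tau_n(\sigma_2)]$. Thus $\su_n$, $\tau_n$, $\bu_n$ and $\rho_n\bv$ satisfy the inequality in ii). We conclude by \eqref{lsc}, \eqref{a} and Fatou's lemma.
\end{proof}

\begin{remark}
Conditions i) and ii) are those of Definition \ref{def}, written in the time $\sigma$. If $\su$ is constant on every interval where $\st$ is constant, then $\bu$ is the integral solution for the threshold $G(x,t,\bu)$, and so it solves the quasi-variational inequality \eqref{weak}. This is always the case when $G$ does not depend on the velocity. We do not claim uniqueness in Theorems \ref{qvi} and \ref{pauses}.
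\end{remark}

\end{document}
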